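# A short proof of slow mixing for 3-colourings of regular bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galvin proved that local Markov chains on the proper 3-colourings of a regular bipartite expander mix slowly, provided the graph also satisfies a locality condition. His proof uses Sapozhenko's graph containers. We give a short, self-contained proof that replaces the containers with one random colouring process, run forwards and backwards and estimated by Hölder's inequality. The proof also removes the locality condition and all logarithmic losses, and it extends to any fixed number of colours.

## 1. Introduction

Throughout, $G$ is a simple $d$-regular bipartite graph, $d\ge1$, on $n=2M$ vertices, with sides $\mathcal E$ and $\mathcal O$. For a set $A$ contained in one side, let $N(A)$ be its neighbourhood and let $[A]=\{x:N(x)\subseteq N(A)\}$ be its closure. Counting edges gives
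$$|A|\le |[A]|\le |N(A)|.\tag{1}$$
For $0<\delta\le1$, call $G$ a *$\delta$-expander* if
$$|N(A)|-|[A]|\ge\delta\,|N(A)|$$
for every such $A$ with $|[A]|\le M/2$. The *bipartite expansion* of [5] is the largest such $\delta$.

For a proper colouring $\chi$ with colours $0,\dots,q-1$, put
$$A_i=\chi^{-1}(i)\cap\mathcal E,\qquad B_i=\chi^{-1}(i)\cap\mathcal O .$$
Call $\chi$ *$\rho$-balanced* if $\big||A_0|-|B_0|\big|\le\rho M$. A Markov chain on proper colourings is *$\rho$-local* if each step recolours at most $\rho n$ vertices. Its *mixing time* $\tau$ is the first time at which, from every initial state, its law is within total variation distance $1/e$ of stationarity. We write $H$ for the binary entropy function and $\log$ for $\log_2$.

### Previous results

**Theorem (Galvin [5, Theorems 1.1 and 1.8]).** *Fix $\rho>0$ with $H(\rho)+\rho<1$. There are $d_0,C_1,C_1',C_2>0$ such that the following holds. Suppose that $d\ge d_0$ and that $G$ has bipartite expansion $\delta$ and locality $\ell>0$, with*
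$$\delta\ge\max\Big\{\frac{C_1\log^3d}{d},\ \frac{C_1'\log d}{\ell}\Big\}.$$
*Then $G$ has at most $2^{M(1-C_2\delta/\log d)}$ proper 3-colourings that are $\rho$-balanced. Moreover, every ergodic $\rho$-local chain on its proper 3-colourings with uniform stationary distribution has $\tau\ge2^{C_2\delta n/\log d}$.*

Here the *locality* is the largest $\ell$ such that, for every edge $xy$, every independent subset of $N(x)\cup N(y)$ has size at most $2d-\ell$.

Galvin's proof imports the approximation lemmas of Galvin and Tetali [7], which build on work of Sapozhenko [14]. It applies them to three sets at once, and then reconstructs a colour class from the resulting sextuple by a case analysis.

I know of no other proof in this generality. The closest later results concern special graphs or other models.

- Engbers and Galvin used entropy to control colour frequencies in regular bipartite graphs [2] and to prove phase coexistence on tori [3].
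- Jenssen and Keevash [10] combined entropy, containers and cluster expansions to prove slow mixing on even tori of fixed side length. For $q$-colourings of the hypercube $Q_d$ and sufficiently small $\rho$, they obtain $\tau\ge\exp(\Omega(2^d/d^2))$.
- Refined container lemmas give slow mixing for the hard-core model [11] and the antiferromagnetic Ising model [8].
- Hadas and Peled [9] use entropy and sparse exposure to prove long-range order for the hard-core model, under edge-expansion and local-expansion hypotheses.

### What is new

The main contribution is the proof, which occupies Sections 2 and 3. It gives the following stronger statement.

**Theorem 1.** *For every $0<\rho<1/2$ there are $C,c>0$ such that, if $G$ is a $\delta$-expander with $\delta\ge C/d$, then:*

**(a)** *$G$ has at most $\frac18\,2^Me^{-c\delta n}$ proper 3-colourings that are $\rho$-balanced;*

**(b)** *every ergodic $\rho$-local chain on the proper 3-colourings of $G$ with uniform stationary distribution has $\tau\ge e^{c\delta n}$.*

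By concavity, $H(\rho)+\rho\ge1$ on $[1/2,1]$. So Theorem 1 contains Galvin's theorem, with $d_0=2$, $C_1=C$, $C_2=c$ and any $C_1'$. It also improves that theorem in four ways.

- The locality hypothesis disappears, as predicted in [5, Remark 1.2].
- The required expansion drops from order $\log^3d/d$ to order $1/d$.
- The exponent gains a factor $\log d$.
- The threshold for $\rho$ rises from about $0.22$ to $1/2$.

Section 4 extends the result to all $q\ge3$ and shows that the exponent and the range of $\rho$ in (a) cannot be improved in general.

Besides elementary inequalities, the proof of Theorem 1 uses two standard facts. The first is Hölder's inequality: for $x_{ij}\ge0$,
$$\sum_i\prod_{j=1}^d x_{ij}^{1/d}\le\prod_{j=1}^d\Big(\sum_i x_{ij}\Big)^{1/d}.$$
The second is that, for $\beta\le1/2$, an $M$-element set has at most $2^{H(\beta)M}$ subsets of size at most $\beta M$.

**Credit for ideas.** The parameter $|N(A)|-|[A]|$ comes from Sapozhenko's work [14]. Our process is in the spirit of the greedy encodings of Kleitman and Winston [13] and of Sapozhenko. Recording the colours seen in each neighbourhood comes from the entropy arguments of Kahn [12] and of Galvin and Tetali [6]. Applying Hölder's inequality one vertex at a time is familiar from Finner's inequality [4]. The balanced cut and the complementation in Lemma 3 appear in [5], and the final bottleneck argument is standard [1]. The new ingredient is Proposition 2, with its rank-dependent weights and its use of the reversed order.

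## 2. The key inequality

This section needs no expansion. The letter $u$ always denotes a vertex of $\mathcal E$, the letter $v$ a vertex of $\mathcal O$, and $uv$ an edge. For any map $f:\mathcal E\to\{0,\dots,q-1\}$, put
$$X_v=f(N(v)),\qquad L_u=\bigcap_{v\sim u}X_v,$$
and
$$t(f)=\sum_v|X_v|-\sum_u|L_u|=\frac1d\sum_{uv}|X_v\setminus L_u| .$$
The last equality holds because $G$ is regular and $L_u\subseteq X_v$ for every edge $uv$.

**Proposition 2.** *For every $d$-regular bipartite graph and every $q\ge1$,*
$$\sum_{f}\frac{e^{t(f)/(16q^2)}}{\prod_v|X_v|}\le e^{4q^2M/d}.$$

We will construct a probability distribution that gives each $f$ mass at least $e^{-4q^2M/d}$ times its term in this sum. We colour $\mathcal E$ at random, one vertex at a time. Each $v$ discourages the colours it has not yet seen, and does so more strongly as more of its neighbours are coloured.

**Proof.** Put $a=1/(2q)$ and fix any linear order on $\mathcal E$. For an edge $uv$, let $r_{uv}\in\{1,\dots,d\}$ be the rank of $u$ among the neighbours of $v$. Let $X_{uv}\subseteq X_v$ be the set of colours that $f$ gives to the neighbours of $v$ strictly before $u$. For each colour $i$, define
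$$\theta_{uv}(i)=\begin{cases}1&\text{if }i\in X_{uv},\\ e^{-ar_{uv}}&\text{otherwise,}\end{cases}
\qquad\quad w_u(i)=\prod_{v\sim u}\theta_{uv}(i)^{1/d}\in(0,1].$$
The weights $w_u(i)$ depend only on the values of $f$ before $u$. Choosing each $f(u)$ in turn with probabilities proportional to these weights therefore gives the probability distribution
$$\mu(f)=\prod_u\frac{w_u(f(u))}{\sum_i w_u(i)} .$$
We fix $f$ and bound $\mu(f)$ from below.

*The numerator.* Suppose that a colour $i\in X_v$ first occurs at the $r$-th neighbour of $v$. Then $i$ contributes exactly $e^{-ar}$ to $\prod_{u\sim v}\theta_{uv}(f(u))$. Also, $i$ is missing from $X_{uv}$ for exactly $r$ neighbours $u$ of $v$. Hence
$$\prod_u w_u(f(u))=\exp\Big(-\frac ad\sum_{uv}|X_v\setminus X_{uv}|\Big).\tag{2}$$

*The denominator.* Since $w_u(i)=\prod_{v\sim u}\big(w_u(i)\theta_{uv}(i)\big)^{1/(2d)}$, Hölder's inequality gives
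$$\sum_i w_u(i)\le\prod_{v\sim u}\Big(\sum_i\sqrt{w_u(i)\theta_{uv}(i)}\Big)^{1/d}.\tag{3}$$
The square root is at most $(1+w_u(i))/2$ if $i\in X_{uv}$, and at most $e^{-ar_{uv}/2}$ otherwise. Put $g_{uv}=\sum_{i\in X_v}(1-w_u(i))\ge0$. Then
$$
\begin{aligned}
\sum_i\sqrt{w_u(i)\theta_{uv}(i)}
&\le \tfrac12|X_{uv}|+\tfrac12\sum_{i\in X_v}w_u(i)+qe^{-ar_{uv}/2}\\
&=|X_v|-\tfrac12|X_v\setminus X_{uv}|-\tfrac12g_{uv}+qe^{-ar_{uv}/2}\\
&\le|X_v|\exp\Big(-a|X_v\setminus X_{uv}|-a\,g_{uv}+qe^{-ar_{uv}/2}\Big),
\end{aligned}\tag{4}
$$
where the last step uses $1+x\le e^x$ and $1\le|X_v|\le q$.

Substitute (4) into (3) and multiply over $u$. The terms $|X_v\setminus X_{uv}|$ cancel exactly against (2). For each $v$, the error terms satisfy
$$\sum_{u\sim v}qe^{-ar_{uv}/2}\le\frac q{e^{a/2}-1}\le\frac{2q}a=4q^2 .$$
Therefore
$$\mu(f)\ge\frac{e^{-4q^2M/d}}{\prod_v|X_v|}\exp\Big(\frac ad\sum_{uv}g_{uv}\Big).\tag{5}$$

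*Reversing the order.* Define $\mu',w',g'$ in the same way from the reversed order, in which the ranks are $d+1-r_{uv}$. If $i\notin L_u$, then $i\notin X_v$ for some $v\sim u$. This $v$ penalises $i$ in both orders, so
$$w_u(i)\,w'_u(i)\le e^{-ar_{uv}/d}\,e^{-a(d+1-r_{uv})/d}\le e^{-a}.$$
Both weights lie in $[0,1]$, so
$$(1-w_u(i))+(1-w_u'(i))\ge1-w_u(i)w'_u(i)\ge1-e^{-a}\ge a/2 .$$
Thus $g_{uv}+g'_{uv}\ge\frac a2|X_v\setminus L_u|$ for every edge $uv$. Applying (5) to both orders gives
$$\frac{\mu(f)+\mu'(f)}2\ge\sqrt{\mu(f)\mu'(f)}\ge\frac{e^{-4q^2M/d}}{\prod_v|X_v|}\,e^{a^2t(f)/4}.$$
The left side sums to $1$ over $f$, and $a^2/4=1/(16q^2)$. ∎

## 3. Proof of Theorem 1

For a proper $q$-colouring $\chi$, let
$$m(\chi)=\sum_i\min\{|A_i|,|B_i|\}.$$

**Lemma 3.** *If $G$ is a $\delta$-expander and $f$ is the restriction of $\chi$ to $\mathcal E$, then $t(f)\ge\delta\,m(\chi)$.*

**Proof.** We have $i\in X_v$ exactly when $v\in N(A_i)$, and $i\in L_u$ exactly when $u\in[A_i]$. Hence
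$$t(f)=\sum_i\big(|N(A_i)|-|[A_i]|\big).$$
If $|[A_i]|\le M/2$, the $i$-th term is at least $\delta|N(A_i)|\ge\delta|A_i|$.

Otherwise put $B=\mathcal O\setminus N(A_i)$. Then $B\supseteq B_i$ because $\chi$ is proper, and $N(B)=\mathcal E\setminus[A_i]$. By (1), $|[B]|\le|N(B)|<M/2$, so
$$|N(A_i)|-|[A_i]|=|N(B)|-|B|\ge|N(B)|-|[B]|\ge\delta|N(B)|\ge\delta|B_i| .\qquad∎$$

Put $\eta=\lfloor q/2\rfloor\lceil q/2\rceil$, so that $k(q-k)\le\eta$ for every integer $k$. The number of proper colourings extending a given $f$ is
$$\prod_v(q-|X_v|)\le\frac{\eta^M}{\prod_v|X_v|}.$$
So Proposition 2 and Lemma 3 give, for every $\delta$-expander,
$$\sum_{\chi\text{ proper}}e^{\delta m(\chi)/(16q^2)}\le\eta^Me^{4q^2M/d}.\tag{6}$$

**Proof of (a).** Now $q=3$ and $\eta=2$. Since $\rho<1/2$, we can choose $\alpha>0$ with
$$\rho+4\alpha\le\tfrac12,\qquad 3H(\alpha)+H(\rho+\alpha)\le1-2\alpha .$$
Put $\varepsilon=\alpha/288$, $C=36/\varepsilon$ and $c=\varepsilon/4$. Since $\delta\ge C/d$ and $M\ge d$,
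$$\varepsilon\delta M\ge36M/d\ge36 .$$
By (6), the number of proper colourings with $m(\chi)>\alpha M$ is at most
$$2^Me^{36M/d-2\varepsilon\delta M}\le2^Me^{-\varepsilon\delta M}.$$

Next let $\chi$ be $\rho$-balanced with $m(\chi)\le\alpha M$. For each colour $i$, specify which of $A_i,B_i$ is smaller, breaking ties arbitrarily. This gives $8$ choices. Then specify these three smaller classes, each of size at most $\alpha M$. Also specify the other class of colour $0$, which has size at most $(\rho+\alpha)M$.

These four classes contain fewer than $M$ vertices in total, so they cover neither side. The two remaining classes therefore lie on opposite sides, and each consists of the uncovered vertices of its side. Thus $\chi$ is determined, and the number of such colourings is at most
$$8\cdot2^{(3H(\alpha)+H(\rho+\alpha))M}\le8\cdot2^{(1-2\alpha)M}\le8\cdot2^Me^{-\varepsilon\delta M}.$$

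Hence the set $\mathcal B$ of all $\rho$-balanced colourings satisfies
$$|\mathcal B|\le9\cdot2^Me^{-\varepsilon\delta M}\le\tfrac18\,2^Me^{-\varepsilon\delta M/2}=\tfrac18\,2^Me^{-c\delta n}.\qquad∎$$

**Proof of (b).** Let $S_+$ be the set of proper colourings with $|A_0|-|B_0|>\rho M$, and $S_-$ the set with $|A_0|-|B_0|<-\rho M$. Each has at least $2^M$ elements, obtained by colouring one whole side $0$. One of them, call it $S$, has stationary probability at most $1/2$. One step changes $|A_0|-|B_0|$ by at most $2\rho M$, so the chain can leave $S$ only by entering $\mathcal B$.

Start the chain from the uniform distribution on $S$. At time $\tau$ it lies in $S$ with probability at most $1/2+1/e<7/8$. So it visits $\mathcal B$ during the first $\tau$ steps with probability at least $1/8$.

The stationary distribution is uniform, so the transition matrix is doubly stochastic. Hence at every time each state has probability at most $1/|S|$. A union bound gives
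$$\tfrac18\le\tau\,|\mathcal B|/|S| .\tag{7}$$
Together with (a) and $|S|\ge2^M$, this gives $\tau\ge e^{c\delta n}$. ∎

This completes the proof of Theorem 1, and hence of Galvin's theorem.

## 4. More colours, and sharpness

Galvin [5] remarks that he does not see how to apply his method when $q>3$. Here only the easy count of colourings with small $m(\chi)$ needs a different argument.

**Theorem 4.** *For every $q\ge3$ and $0<\rho<1/\lceil q/2\rceil$, Theorem 1 holds for proper $q$-colourings, with $\eta^M$ in place of $2^M$ and with $C,c$ depending on $q$ and $\rho$.*

**Proof.** Let $\alpha,y\in(0,1)$. We count the $\rho$-balanced colourings with $m(\chi)\le\alpha M$. Give each colour a *home*, namely a side on which it occurs at least as often as on the other. Fix one of the $2^q$ assignments of homes, and let $k\ge1$ be the number of colours whose home is that of colour $0$.

Weight each map $V(G)\to\{0,\dots,q-1\}$ by a factor $\alpha$ for every vertex whose colour is away from home, and a factor $y$ for every vertex of colour $0$ at home. The total weight of all maps is
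$$\big(k-1+y+(q-k)\alpha\big)^M(q-k+k\alpha)^M.$$
Each colouring being counted has weight at least $\alpha^{\alpha M}y^{(\rho+\alpha)M}$. So their number is at most
$$\Big[\alpha^{-\alpha}y^{-\rho-\alpha}\big(k-1+y+(q-k)\alpha\big)(q-k+k\alpha)\Big]^M .$$

As $\alpha\to0$, the bracket tends to $h_k(y)=y^{-\rho}(k-1+y)(q-k)$. We have $h_k(1)=k(q-k)\le\eta$. If equality holds, then $k\le\lceil q/2\rceil$, so $(\ln h_k)'(1)=1/k-\rho>0$. Thus some $y$ slightly below $1$ satisfies $h_k(y)<\eta$ for all $1\le k\le q$. Fix this $y$, and then fix $\alpha>0$ and $\gamma<1$ so that every bracket is at most $\gamma\eta$.

Using (6) for the colourings with $m(\chi)>\alpha M$, we get
$$|\mathcal B|\le\eta^M\Big(2^q\gamma^M+e^{4q^2M/d-\alpha\delta M/(16q^2)}\Big)\le\tfrac1{16}\,\eta^Me^{-c\delta n}$$
for $C$ large and $c$ small, because $M\ge\delta M\ge CM/d\ge C$. This proves (a).

For (b), colour $\mathcal E$ from a fixed set of $\lfloor q/2\rfloor$ colours containing $0$, and colour $\mathcal O$ from the other colours. This gives $\eta^M$ colourings in $S_+\cup\mathcal B$. Hence $|S_+|\ge\eta^M/2$, and likewise $|S_-|\ge\eta^M/2$. Now apply (7). ∎

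**The hypercube.** The cube $Q_d$ has bipartite expansion $\Omega(1/\sqrt d)$; this standard isoperimetric fact is recalled in [5, §1]. So for fixed $q$ and $\rho$ as in Theorem 4 and large $d$,
$$\tau\ge\exp\big(\Omega(2^d/\sqrt d)\big).$$
This improves the exponents $2^d/(\sqrt d\log d)$ of [5] for $q=3$ and $2^d/d^2$ of [10] for general $q$.

**The exponent in Theorem 1(a) is sharp for the cube.** Colour with $0$ the even vertices of Hamming weight below $d/2-1$ and the odd vertices of weight above $d/2+1$. These vertices form an independent set. Deleting them isolates all odd vertices of weight below $d/2-2$ and all even vertices of weight above $d/2+2$.

Each of these four sets has size $M/2+O(M/\sqrt d)$. Indeed, every level has $O(M/\sqrt d)$ vertices, and flipping the first coordinate matches even with odd vertices in adjacent levels. The isolated vertices can be coloured freely with $1$ and $2$, and the remaining graph is bipartite. So for fixed $\rho>0$ and large $d$, there are at least $2^{M-O(M/\sqrt d)}$ proper 3-colourings that are $\rho$-balanced.

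**The range of $\rho$ in Theorem 1(a) is sharp.** Colour $\mathcal O$ with $2$, and colour $\mathcal E$ with $0$ and $1$, using $0$ at most $M/2$ times. In every $G$ this gives at least $2^{M-1}$ proper colourings that are $\frac12$-balanced.
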